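# Gibbs partitions with arbitrary weights: which limit shapes occur, and when

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the limit shapes of Gibbs measures on partitions of a fixed integer, with no regularity assumption on the weights. A limit shape continuous on $[0,\infty)$ exists if and only if the partial sums of the normalised weights vary regularly with positive index. Gaussian fluctuations are then automatic, even when the usual local limit theorem is false. At the boundary index zero we find a sharp $\log\log$ threshold.

## 1. Introduction and results

Let $a_k\ge0$ and $\gcd\{k:a_k>0\}=1$. Put
$$F(x)=\sum_{N\ge0}c_Nx^N=\exp\Big(\sum_{k\ge1}a_kx^k\Big),$$
and let $\rho\in[0,\infty]$ be the radius of convergence. A partition $\eta=(n_k)$ has $n_k$ parts equal to $k$ and size $|\eta|=\sum kn_k$. For large $N$ we have $c_N>0$, and the Gibbs measure is
$$\mu_N(\eta)=\frac1{c_N}\prod_k\frac{a_k^{n_k}}{n_k!},\qquad|\eta|=N.$$
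Replacing $a_k$ by $a_kx^k$ does not change $\mu_N$.

Let $\nu(y)=\sum_{k>y}n_k$. A nonincreasing function $l\ge0$ on $(0,\infty)$ with $\int l=1$ is a *limit shape* with scaling $r_N>0$ if
$$(r_N/N)\,\nu(r_Nu)\to l(u)\quad\text{in }\mu_N\text{-probability}$$
at every continuity point $u$. We identify $l$ with its rescalings $c\,l(c\,\cdot)$ and ignore values at jumps. Define
$$l_p(u)=\frac1{\Gamma(p+1)}\int_u^\infty v^{p-1}e^{-v}\,dv\quad(p>-1),\qquad l_\infty=\mathbf 1_{(0,1)}.$$

### Previous results

Vershik [11] asked which multiplicative measures have a limit shape; see the discussion in [12]. For Gibbs measures, the best results I know are the following.

* Erlihson and Granovsky [6] obtained the shape $l_p$ and finite-dimensional Gaussian fluctuations when $a_k\sim Ck^{p-1}$, $p>0$.
* Cipriani and Zeindler [4] treated the shape and its fluctuations with an additional factor $\log^jk$. Robles and Zeindler [10] proved a shape theorem and a functional central limit theorem for weights of the type $ka_k=\log^jk$, $j\in\mathbb N$.
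* Yakubovich [12], working in a larger family of measures, obtained $l_p$ when $\sum_{k\le x}a_k$ varies regularly with index $p>2$. For $0<p\le2$ he needs further hypotheses, including $\sum_{k\le x}a_k=Cx^p+O(x^{p-\zeta})$ with $\zeta>1-p/2$.
* Fatkullin and Xue [7] found the list $l_p$, $0\le p\le\infty$, in the grand canonical (random size) ensemble. They assume that $a_k=e^{-U(k)}$ and that $\lim x^2U''(x)$ exists.
* Panagiotou and Ramzews [9] proved a local limit theorem for the number of parts when the sequence $a_k\rho^k$ itself varies regularly with index $p-1>-1$.

All of these start from a regularity hypothesis on the weights. The results below include converse statements.

### New results

**Theorem 1 (classification).** For arbitrary weights, any limit shape of $(\mu_N)$ is $l_p$ for some $p\in[0,\infty]$.

All these shapes occur: $l_\infty$ for $a=(1,0,0,\dots)$, and the others by Theorems 2 and 3.

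If $0<\rho<\infty$, put
$$A(x)=\sum_{k\le x}ka_k\rho^k,\qquad L(x)=A(x)/x.$$
We use two conditions.

* $(\mathrm{RV}_p)$: $0<\rho<\infty$, $A$ varies regularly with index $p+1$, and $L(x)\to\infty$.
* $(\mathrm H_p)$: $(\mathrm{RV}_p)$ holds and $\liminf_{x\to\infty}L(x)/\log\log x>0$.

For $p>0$ the two conditions coincide. By partial summation and Karamata's theorem, both then say that $\sum_{k\le x}a_k\rho^k$ varies regularly with index $p$. This sum is asymptotic to $\frac{p+1}pL(x)$.

**Theorem 2 (exact criterion).** Let $0<p<\infty$. Then $(\mu_N)$ has limit shape $l_p$ if and only if $0<\rho<\infty$ and $\sum_{k\le x}a_k\rho^k$ varies regularly with index $p$.

The definition in [6] requires a limit shape to be continuous on $[0,\infty)$, which excludes $l_0$ and $l_\infty$. With that definition, Theorems 1 and 2 answer Vershik's question completely for Gibbs measures.

**Theorem 3 (the boundary case).**

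(a) For the limit shape $l_0$, condition $(\mathrm{RV}_0)$ is necessary and $(\mathrm H_0)$ is sufficient.

(b) Let $\ell$ be positive, nondecreasing, unbounded and slowly varying, with $\liminf\ell(x)/\log\log x=0$. Then there are strictly positive weights with $\rho=1$ and $L\sim\ell$ that have no limit shape. For these weights,
$$\limsup_N\mu_N(\text{some part exceeds }N/2)=1.$$

Under $(\mathrm{RV}_p)$, define $r=r_N$, $\lambda_k$, $b$ and $\sigma$ by
$$\lambda_k=a_k\rho^ke^{-k/r},\qquad\sum_kk\lambda_k=N,\qquad b=N/r,\qquad\sigma^2=\sum_kk^2\lambda_k.\tag{1}$$
Let $\omega_p(du)=u^{p-1}e^{-u}du/\Gamma(p+1)$. Let $\mathcal F_p$ be the algebra of real Borel, almost everywhere continuous functions on $(0,\infty)$ that are bounded by a polynomial and, if $p=0$, are $O(u)$ at $0$. Put
$$X_N(f)=b^{-1/2}\sum_kf(k/r)(n_k-\lambda_k).$$

**Theorem 4 (fluctuations).** Assume $(\mathrm H_p)$, $p\ge0$. Let $u_0=0$ if $p>0$, and let $u_0>0$ be arbitrary if $p=0$. Under $\mu_N$:

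(a) The variables $X_N(f)$, $f\in\mathcal F_p$, converge jointly, with all moments, to centred Gaussian variables $X(f)$ with
$$\operatorname{Cov}(X(f),X(g))=\int fg\,d\omega_p-\frac1{p+1}\int uf\,d\omega_p\int ug\,d\omega_p.$$

(b) The process $Y_N(u)=X_N(\mathbf 1_{(u,\infty)})$ converges in the Skorokhod space $D[u_0,\infty]$ to a continuous Gaussian process.

(c) $\sup_{u\ge u_0}|b^{-1}\nu(ru)-l_p(u)|\to0$ in probability.

Taking $f=\mathbf 1_I$ and $f=u\mathbf 1_I$ for intervals $I$ gives the joint limit of the counts and masses studied in [6]. Thus the central limit theorem of [6] holds *whenever* a limit shape exists in the sense of that paper. For $p>0$, taking $f=1$ gives
$$\operatorname{Var}\nu(0)\sim\frac1{p+1}\sum_k\lambda_k.$$
This settles the set case of the variance question left open in [9].

The proof cannot rely on a Gaussian local limit theorem, as the next result shows. Let
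$$c_N^*=\frac{F(\rho e^{-1/r})\,(\rho e^{-1/r})^{-N}}{\sqrt{2\pi}\,\sigma}$$
be the saddle-point approximation to $c_N$.

**Theorem 5 (what arithmetic does affect).** Under $(\mathrm H_p)$ we have $c_N\asymp c_N^*$, and the following are equivalent:

1. $c_N\sim c_N^*$.
2. For every $j$, $(n_1,\dots,n_j)$ converges in law to independent Poisson variables with means $a_k\rho^k$.
3. $\sum_ka_k\rho^k(1-\cos k\theta)=\infty$ for every $\theta\in(0,\pi]$.

For example, take $a_k=k^{p-1}$ for even $k$ and $a_k=k^{-2}$ for odd $k$, with $p>0$. All three statements fail, but Theorem 4 applies.

I do not characterise the weights that give $l_\infty$, or those that give $l_0$ below the $\log\log$ threshold. Theorem 3(b) shows that the asymptotics of $A$ cannot guarantee a limit shape in the latter range.

**Tools.** The conditioned Poisson representation is standard; see [6] and the references there. We use Karamata's theorem and Potter's bounds from [3, §1.5]. The letters $c,C$ denote positive constants independent of $N$.

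## 2. Thinning

For a nonempty partition $\eta$ and $r>0$, define a probability measure on $(0,\infty)$ by
$$m_{\eta,r}=\frac1{|\eta|}\sum_kkn_k\,\delta_{k/r}.$$
It satisfies
$$\frac r{|\eta|}\nu(ru)=\int_{(u,\infty)}\frac{m_{\eta,r}(dv)}v.$$
Associate with a shape $l$ the probability measure $m(du)=-u\,dl(u)$. Vague convergence of probability measures to a probability measure is weak convergence. Hence $l$ is a limit shape with scaling $r_N$ exactly when $m_{\eta,r_N}\to m$ weakly, in probability.

The shape $l_\infty$ corresponds to a point mass, and $l_p$ corresponds to
$$\gamma_p(du)=u^pe^{-u}du/\Gamma(p+1).$$

We use *convergence of types* in the following form. Suppose $m_{\eta,r}\to m$ and $m_{\eta,r'}\to m'$ in probability, where $m,m'$ are deterministic probability measures on $(0,\infty)$ and the scales may be random. Then $r/r'$ converges in probability to some $c\in(0,\infty)$, and $m'$ is the image of $m$ under $u\mapsto cu$. Indeed, along almost surely convergent subsequences, tightness keeps $r/r'$ in a compact subset of $(0,\infty)$, and distinct dilates of $m$ are distinct.

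The *$t$-thinning* $\eta'$ of $\eta$ retains each part independently, a part of size $k$ with probability $e^{-tk}$. Put
$$\Phi(s)=\int e^{-su}m(du),\qquad m^{(s)}(du)=e^{-su}m(du)/\Phi(s).$$

**Lemma 6.**

(a) If $\eta$ has law $\mu_N$, then given $|\eta'|=M$, the thinning $\eta'$ has law $\mu_M$.

(b) Consider a sequence of random partitions and deterministic scales with $m_{\eta,r}\to m$ and $|\eta|/r\to\infty$ in probability. Let $\eta'$ be the $t$-thinning, where $tr\to s\in[0,\infty)$. Then $|\eta'|/|\eta|\to\Phi(s)$ and $m_{\eta',r}\to m^{(s)}$ in probability.

*Proof.* (a) The retained and deleted counts $n_k',n_k''$ have total size $N$ and joint weight
$$\prod_k\frac{(a_ke^{-tk})^{n_k'}}{n_k'!}\prod_k\frac{(a_k(1-e^{-tk}))^{n_k''}}{n_k''!}.$$
On $|\eta'|=M$, the first product is proportional to $\mu_M(\eta')$.

(b) Let $f$ be bounded and continuous. Given $\eta$, the sum $|\eta|^{-1}\sum kn_k'f(k/r)$ has mean $\int f(u)e^{-tru}m_{\eta,r}(du)$. Its conditional variance is at most
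$$\|f\|_\infty^2\int\min(1,ur/|\eta|)\,m_{\eta,r}(du),$$
which tends to $0$ in probability. ∎

The next proof ends by identifying an exponential family that is stable under scaling. Compare Balkema, Klüppelberg and Resnick [1] for that step.

**Proposition 7.** If $(\mu_N)$ has a limit shape, then either $m$ is a point mass, or $r_N=o(N)$ and $m$ is a dilate of $\gamma_p$ for some $p>-1$.

*Proof.* **Case 1: $N/r_N\le B$ along a subsequence.** Choose $u_1>0$ with $m((u_1,\infty))>1/2$, and put $\kappa=u_1/B$. For $0<\varepsilon<1/2$, choose $0<\alpha<u_1<\beta$ with $m((\alpha,\beta))>1-\varepsilon$.

With probability tending to one along the subsequence:

* some part lies in $(u_1r_N,\beta r_N)$, and hence has size at least $\kappa N$;
* at most $B/\alpha$ parts lie in $(\alpha r_N,\beta r_N)$;
* the parts outside this last interval have total size at most $\varepsilon N$.

With conditional probability at least $e^{-\beta}(1-e^{-\alpha})^{B/\alpha}$, the $1/r_N$-thinning retains the first-mentioned part and deletes every other part in $(\alpha r_N,\beta r_N)$. In that event $M=|\eta'|\ge\kappa N$, and $m_{\eta',r_M}$ has an atom of mass at least $\kappa/(\kappa+\varepsilon)$.

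By Lemma 6(a), the probability that $M\ge\kappa N$ and $m_{\eta',r_M}$ lies outside a given neighbourhood of $m$ tends to zero. The probability measures having an atom of at least a given mass form a weakly closed set. So $m$ has an atom of mass at least $\kappa/(\kappa+\varepsilon)$. Letting $\varepsilon\to0$ shows that $m$ is a point mass.

**Case 2: $r_N=o(N)$.** Fix $s>0$, apply the $s/r_N$-thinning, and put $M=|\eta'|$. By Lemma 6(b), $M\to\infty$ and $m_{\eta',r_N}\to m^{(s)}$. By Lemma 6(a), $m_{\eta',r_M}\to m$. Hence every $m^{(s)}$ is a dilate of $m$. In particular, $m$ has all moments.

The mean of $m^{(s)}$ is $h(s)=-\Phi'(s)/\Phi(s)$, and its variance is $-h'(s)$. Dilation preserves the ratio of the variance to the squared mean, so $-h'=vh^2$ for a constant $v\ge0$.

If $v=0$, then $m$ is a point mass. Otherwise integration gives
$$\Phi(s)=(1+vh(0)s)^{-1/v},$$
so $m$ is a dilate of $\gamma_p$ with $p+1=1/v$. ∎

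## 3. A limit shape forces regular variation

**Proposition 8.** If $r_N=o(N)$ and $m_{\eta,r_N}\to\gamma_p$ in $\mu_N$-probability, where $p>-1$, then $(\mathrm{RV}_p)$ holds. In particular, $p\ge0$.

Together with Proposition 7, this proves Theorem 1 and the necessity statements in Theorems 2 and 3.

*Proof.* **Step 1: $\rho>0$, and $F(\rho)=\infty$ if $\rho<\infty$.** This step is related to the connectivity results of [2].

We have $\mathbb E_{\mu_N}n_k=a_kc_{N-k}/c_N$. For $0<\varepsilon<1$, the expected total size of the parts not exceeding $\varepsilon N$ is at least $N/2$ once $N>N_0(\varepsilon)$. Since $a_k\le c_k$, this gives
$$c_N\le2\varepsilon\sum_{k=1}^{N-1}c_kc_{N-k}\qquad(N>N_0(\varepsilon)).\tag{2}$$

Suppose $F(x_0)<\infty$ for some $x_0\ge0$. Put $B=F(x_0)+1$, $\varepsilon=1/(8B)$ and $F_n(x)=\sum_{N\le n}c_Nx^N$. Choose $x>x_0$ with $F_{N_0}(x)\le B$. By (2),
$$F_n(x)\le B+2\varepsilon F_{n-1}(x)^2\qquad(n>N_0).$$
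Induction gives $F_n(x)\le2B$ for all $n$. So $F(x)<\infty$, which proves Step 1.

Put $t_*=-\log\rho\in[-\infty,\infty)$. For $t>t_*$, let $P_t$ make the $n_k$ independent Poisson variables with means $a_ke^{-tk}$, and put $Z=\sum kn_k$. Then
$$P_t(Z=N)=c_Ne^{-tN}/F(e^{-t}),\qquad P_t(\,\cdot\mid Z=N)=\mu_N.\tag{3}$$
By Step 1, $Z\to\infty$ in probability as $t\downarrow t_*$. When $\rho=\infty$, this holds because $F$ is not a polynomial. All limits in Steps 2 and 3 are taken as $t\downarrow t_*$.

**Step 2: deterministic scales.** We construct $M=M(t)$ and $R=R(t)$, with $M/R\to\infty$, such that
$$M^{-1}\sum_kka_ke^{-tk}\delta_{k/R}\to\gamma_p\quad\text{vaguely on }(0,\infty),\tag{4}$$
$$Z/M\to1\quad\text{and}\quad m_{\eta,R}\to\gamma_p\quad\text{in }P_t\text{-probability}.\tag{5}$$

Realise $\nu(y)$ as $\Pi(\Lambda_t(y))$, where $\Pi$ is a unit-rate Poisson process and $\Lambda_t(y)=\sum_{k>y}a_ke^{-tk}$. By (3), for every $u>0$,
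$$(r_Z/Z)\nu(ur_Z)\to l_p(u)>0\quad\text{and}\quad Z/r_Z\to\infty$$
in probability. Hence $\nu(ur_Z)\to\infty$, and therefore $\Lambda_t(ur_Z)\to\infty$. The strong law $\Pi(y)/y\to1$ now gives $(r_Z/Z)\Lambda_t(ur_Z)\to l_p(u)$ in probability.

Thus the measures $\xi_{t,N}=N^{-1}\sum_kka_ke^{-tk}\delta_{k/r_N}$ satisfy $\xi_{t,Z}\to\gamma_p$ vaguely, in probability. Fix a metric $d$ for vague convergence. There are finite sets $S_t$ of positive integers with
$$P_t(Z\in S_t)\to1,\qquad\max_{N\in S_t}\big(d(\xi_{t,N},\gamma_p)+1/N\big)\to0.$$
Take $M=\max S_t$ and $R=r_M$. Then (4) holds and $M/R\to\infty$.

By Chebyshev's inequality, $M^{-1}\sum kn_k\delta_{k/R}\to\gamma_p$ vaguely in probability, because the variance against a compactly supported test function is $O(R/M)$. The total mass $Z/M$ is at most $1$ with probability tending to one. This proves (5).

Also $R\to\infty$, since the measures in (4) live on $R^{-1}\mathbb N$ and $\gamma_p$ has full support.

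**Step 3: $t_*>-\infty$ and $R(t)\sim1/(t-t_*)$.** Put $g=1/R$, so that $g\to0$. For $s\in[0,1]$, the $sg(t)$-thinning of $P_t$ is $P_{t+sg(t)}$. Moreover, $\gamma_p^{(s)}$ is the dilate of $\gamma_p$ by $1/(1+s)$.

Apply Lemma 6(b), (5) and convergence of types along arbitrary sequences with $t\to t_*$ and $s$ convergent. This gives
$$g(t+sg(t))=(1+s+o(1))\,g(t),\qquad\text{uniformly in }s\in[0,1].\tag{6}$$

Fix $0<\varepsilon<1/2$. Choose $\bar t>t_*$ so that the $o(1)$ term in (6) has modulus at most $\varepsilon$ for $t\le\bar t$. Given $t_*<t_0<t\le\bar t$, put $t_{j+1}=t_j+g(t_j)$. The steps increase as long as $t_j\le\bar t$, so $t_J\le t<t_{J+1}$ for some $J$. By (6),
$$|g(t_{j+1})-g(t_j)-(t_{j+1}-t_j)|\le\varepsilon(t_{j+1}-t_j)\qquad(j<J),$$
$$|g(t)-g(t_J)-(t-t_J)|\le\varepsilon g(t_J)\le2\varepsilon g(t).$$
Summing, we get
$$|g(t)-g(t_0)-(t-t_0)|\le\varepsilon(t-t_0)+2\varepsilon g(t).$$
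Letting $t_0\downarrow t_*$ shows that $t_*$ is finite. As $\varepsilon$ is arbitrary, $g(t)\sim t-t_*$.

**Step 4: conclusion.** Normalise the weights so that $\rho=1$. By (4) and Step 3, for $0<u<v$,
$$\frac{A(vx)-A(ux)}{M(1/x)}\to\frac{v^{p+1}-u^{p+1}}{\Gamma(p+2)}\qquad(x\to\infty).$$
So $D(x)=A(x)-A(x/2)$ varies regularly with index $p+1>0$, and $D(x)/x\to\infty$. Potter's bounds and dominated convergence give
$$A(x)=\sum_{j\ge0}D(2^{-j}x)\sim\frac{D(x)}{1-2^{-p-1}}.$$
This is $(\mathrm{RV}_p)$. Since $A(x)/x\to\infty$, we have $p\ge0$. ∎

## 4. Fourier estimates without arithmetic hypotheses

In Sections 4 and 5 we assume $(\mathrm H_p)$, normalise $\rho=1$, and use the notation (1). We write $P=P_{1/r}$ and $E$ for its expectation.

Regular variation says that $A(x)^{-1}\sum ka_k\delta_{k/x}\to(p+1)u^pdu$ weakly on each interval $[0,D]$. Potter's bounds control large $u$. For $p>0$, the relation $\sum_{k\le x}a_k\sim\frac{p+1}pL(x)$ controls small $u$. Consequently
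$$b\sim\Gamma(p+2)L(r)\to\infty,\qquad\frac1b\sum_k\lambda_kf(k/r)\to\int f\,d\omega_p\quad(f\in\mathcal F_p).\tag{7}$$
These facts use only $(\mathrm{RV}_p)$.

In particular, $\sigma^2\sim(p+1)br^2$ and $\sum k^3\lambda_k=o(\sigma^3)$. So $(Z-N)/\sigma$ is asymptotically standard normal under $P$. Put
$$\psi(\theta)=\sum_k\lambda_k(1-\cos k\theta),\qquad\text{so that}\quad|Ee^{i\theta Z}|=e^{-\psi(\theta)}.$$

We need a classical inequality. If $G$ is a nonnegative characteristic function and $0<h\le h'$, then
$$\int_{-h'}^{h'}G\le6\,\frac{h'}h\int_{-h}^hG.\tag{8}$$
Indeed, $\phi(\theta)=(1-|\theta|/h)_+$ has a nonnegative Fourier transform, so $\int G(\theta)\phi(\theta-\theta_0)\,d\theta\le\int G\phi$ for every $\theta_0$. Thus the integral of $G$ over any interval of length $h$ is at most $2\int_{-h}^hG$. At most $3h'/h$ such intervals cover $[-h',h']$.

**Lemma 9.**

(a) For each $T\ge1$ there are $\varepsilon_T\in(0,\pi]$ and $C_T\ge T$ such that, for large $N$,
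$$|\theta|\le\varepsilon_T,\quad\psi(\theta)\le T\quad\Longrightarrow\quad|\theta|\le C_T/\sigma.$$

(b) For each $\kappa>0$, $\int_{-\pi}^\pi e^{-\kappa\psi}=O(1/\sigma)$.

*Proof.* Fix $\kappa$. By $(\mathrm H_p)$ there is $K\ge1$ with
$$\sum_je^{-KL(2^j)}<\infty.\tag{9}$$
For fixed $D\ge1$, as $x\to\infty$ and uniformly in $v\in[1,2]$,
$$\frac1{L(x)}\sum_{k\le Dx}a_k\Big(1-\cos\frac{kv}x\Big)\to(p+1)\int_0^D(1-\cos uv)u^{p-1}du.$$
Since $p\ge0$, the right side tends to infinity with $D$, uniformly in $v$.

For $x\le r/D$, put
$$\psi^x(\theta)=\kappa\sum_{k\le Dx}\lambda_k(1-\cos k\theta).$$
In this sum $a_k/e\le\lambda_k\le a_k$. We can therefore fix $D$ and $x_0\ge1$ so that, for $x_0\le x\le r/D$, we have $L(x)\ge1$ and
$$\psi^x(\theta)\ge2KL(x)\qquad(1/x\le|\theta|\le2/x),\tag{10}$$
$$\psi^x(\theta)\le\tfrac12\kappa\theta^2DxA(Dx)\le C\theta^2x^2L(x)\qquad(\theta\in\mathbb R).\tag{11}$$
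Keeping only the terms $k\le r/(2D)$ in $\psi$ and using (7), we also get
$$\psi(\theta)\ge c\sigma^2\theta^2\qquad(|\theta|\le2D/r).\tag{12}$$

Part (a) follows from (12), from (10) with $x=1/|\theta|$, and from $L\to\infty$.

For (b), put $I(h)=\int_{-h}^he^{-\kappa\psi}$. Let $x_0\le x\le r/D$ and $h=1/(x\sqrt{L(x)})$. The function $G=\exp(-\kappa\psi+\psi^x)$ is the characteristic function of a symmetric compound Poisson law. By (11), $G\le Ce^{-\kappa\psi}$ on $[-h,h]$. Thus (10) and (8) give
$$I(2/x)-I(1/x)\le e^{-2KL(x)}\int_{-2/x}^{2/x}G\le12\sqrt{L(x)}\,e^{-2KL(x)}\int_{-h}^hG\le Ce^{-KL(x)}I(1/x).$$
Multiply the resulting bounds on $I(2/x)/I(1/x)$ over the powers of two $x\in[x_0,r/D]$. The product is bounded by (9), so
$$I(1/x_0)\le C\,I(2D/r)=O(1/\sigma)$$
by (12). A final application of (8) bounds $I(\pi)$. ∎

Part (b) with $\kappa=1/4$ gives, with $C$ independent of $T$,
$$\sigma\int_{\{|\theta|\le\pi,\ \psi(\theta)>T\}}e^{-\psi/2}\le Ce^{-T/4}.\tag{13}$$

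**Lemma 10.** $P(Z=N)\asymp1/\sigma$.

*Proof.* The upper bound follows from Fourier inversion and Lemma 9(b). For the lower bound we first hit a bounded window, by the classical device of band-limited smoothing. We then use small parts to hit $N$ exactly.

Choose a finite set $S\subset\{k:a_k>0\}$ with greatest common divisor $1$. Put
$$W=\sum_{k\in S}kn_k,\qquad V=Z-W-N.$$
These variables are independent. The variable $V/\sigma$ is asymptotically standard normal, and $|Ee^{i\theta V}|\le Ce^{-\psi(\theta)}$. There is $J$ such that $\liminf_NP(W=j)>0$ for each integer $j\ge J$.

Let
$$w(y)=\Big(1-\frac{y^2}{B^2}\Big)\Big(\frac{\sin(y/4)}{y/4}\Big)^4,$$
with $B$ so large that $\int w>0$. Then $w\le\mathbf 1_{[-B,B]}$. Its Fourier transform $\hat w$ is continuous and vanishes outside $[-1,1]$.

For $T\ge1$, put $\varepsilon=\varepsilon_T$ and $q=J+B/\varepsilon$. Fourier inversion applied to $Ew(\varepsilon(V+q))$ gives
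$$2\pi\varepsilon\sigma\,P(|V+q|\le B/\varepsilon)\ge\sigma\int_{-\varepsilon}^\varepsilon\hat w(\theta/\varepsilon)\,Ee^{i\theta(V+q)}\,d\theta.$$
The contribution of $|\theta|\le C_T/\sigma$ converges to $\hat w(0)\int_{-C_T}^{C_T}e^{-v^2/2}dv\ge\hat w(0)$. By Lemma 9(a) and (13), the rest has modulus at most $Ce^{-T/4}$, with $C$ independent of $T$.

Fixing a large $T$, we obtain
$$P(J\le-V\le J+2B/\varepsilon)\ge c/\sigma.$$
Given any such value of $V$, the event $W=-V$, which is the event $Z=N$, has probability bounded below. ∎

## 5. Fluctuations

The characteristic function of $Z$ may have non-negligible peaks away from $0$. The next lemma shows that they cancel from the conditional law. Write $\|g\|^2=\sum_k\lambda_k|g_k|^2$.

**Lemma 11.** Let $g_k$ be real numbers, depending on $N$, with
$$\|g\|^2\to v<\infty,\qquad\sum_k\lambda_kg_k^4\to0,\qquad\sum_kk\lambda_kg_k=0.$$
Then $X=\sum g_k(n_k-\lambda_k)$ satisfies $E[e^{iX}\mid Z=N]\to e^{-v/2}$.

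*Proof.* By Cauchy–Schwarz, $\sum\lambda_k|g_k|^3\to0$. Hence $Ee^{iX}\to e^{-v/2}$. The Poisson exponential formula gives
$$Ee^{iX+i\theta Z}=Ee^{iX}\,Ee^{i\theta Z}\,e^{\Delta(\theta)},\qquad\Delta(\theta)=\sum_k\lambda_k(e^{ik\theta}-1)(e^{ig_k}-1).$$
By Fourier inversion and Lemma 10,
$$\big|E[e^{iX}\mid Z=N]-Ee^{iX}\big|\le C\sigma\int_{-\pi}^\pi e^{-\psi}\,|e^\Delta-1|.\tag{14}$$

We have $|\Delta|\le\sqrt{2\psi}\,\|g\|\le\psi/2+\|g\|^2$. By (13), the set $\{\psi>T\}$ therefore contributes $O(e^{-T/4})$ to (14). By Lemma 9(b), it suffices to prove that $\Delta\to0$ uniformly on $\{\psi\le T\}$, for each fixed $T$.

Take $\theta_N\in[-\pi,\pi]$ with $\psi(\theta_N)\le T$, and pass to a subsequence along which $\theta_N\to\theta$. Since $\lambda_k\to a_k$, Fatou's lemma gives
$$\sum_ka_k(1-\cos k\theta)\le T.\tag{15}$$
In particular $\psi(\theta)\le T$, because $\lambda_k\le a_k$.

The function $\theta\mapsto\sqrt{2\psi(\theta)}=\|e^{ik\theta}-1\|$ is even and subadditive, a property familiar from Halász's method [8]. So $\tau=\theta_N-\theta$ satisfies $\psi(\tau)\le4T$. As $\tau\to0$, Lemma 9(a) gives $\tau=O(1/\sigma)$.

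For every fixed $J$,
$$|\Delta(\theta_N)-\Delta(\tau)|\le\sum_k\lambda_k|e^{ik\theta}-1||g_k|\le2\sum_{k\le J}\lambda_k|g_k|+\|g\|\Big(\sum_{k>J}a_k|e^{ik\theta}-1|^2\Big)^{1/2}.$$
The first term on the right tends to $0$ because $\sum\lambda_kg_k^4\to0$. By (15), the second is arbitrarily small for large $J$. Thus $\Delta(\theta_N)-\Delta(\tau)\to0$.

Finally, $\|k\tau\|=O(1)$, and
$$\|e^{ik\tau}-1-ik\tau\|\le\tau^2\|k^2\|=O(b^{-1/2}),\qquad\|e^{ig}-1-ig\|\le\|g^2\|\to0.$$
Hence $\Delta(\tau)=-\tau\sum k\lambda_kg_k+o(1)=o(1)$. ∎

### Proof of Theorem 4

**Convergence in law.** For $f\in\mathcal F_p$, put
$$\beta_N=\frac{\sum\lambda_kf(k/r)\,k/r}{\sum\lambda_k(k/r)^2},\qquad g_k=b^{-1/2}\big(f(k/r)-\beta_Nk/r\big).$$
Then $\sum k\lambda_kg_k=0$. By (7), $\sum\lambda_kg_k^4=O(1/b)$ and
$$\|g\|^2\to\int f^2d\omega_p-\frac1{p+1}\Big(\int uf\,d\omega_p\Big)^2.$$
On $\{Z=N\}$ we have $\sum g_k(n_k-\lambda_k)=X_N(f)$. Lemma 11 and linearity in $f$ give the joint convergence in (a).

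**Moments.** Under $P$, write $n_k=n_k'+n_k''$, where all summands are independent Poisson variables with means $\lambda_k/2$. Put $Z''=\sum kn_k''$. By Lemma 9(b) with $\kappa=1/2$, $\sup_jP(Z''=j)=O(1/\sigma)$. Lemma 10 then gives, for every nonnegative functional $G$,
$$E[G(n')\mid Z=N]\le\frac{\sup_jP(Z''=j)}{P(Z=N)}\,EG(n')\le C\,EG(n').\tag{16}$$
The same holds for $n''$.

Split $X_N(f)=X_N'(f)+X_N''(f)$ accordingly. Under $P$, each half is centred, and its $j$th cumulant is $O(b^{1-j/2})$ for $j\ge2$. So all its moments are bounded. By (16), all moments of $X_N(f)$ are bounded under $\mu_N$. This completes (a).

**Tightness.** Put $l^{(N)}(u)=b^{-1}\sum_{k>ru}\lambda_k$. By (7) and monotonicity, $l^{(N)}\to l_p$ uniformly on $[u_0,\infty]$. Under $P$, each half of $Y_N$ has the law of
$$u\mapsto b^{-1/2}\Big(\Pi\big(b\,l^{(N)}(u)/2\big)-b\,l^{(N)}(u)/2\Big).$$
By the invariance principle for the Poisson process, these processes are asymptotically equicontinuous in probability on $[u_0,\infty]$. By (16), this remains true given $Z=N$, and so it holds for their sum $Y_N$. Together with (a), this proves (b).

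Part (c) follows from the identity $b^{-1}\nu(ru)=l^{(N)}(u)+b^{-1/2}Y_N(u)$. ∎

Part (c) completes the proofs of Theorems 2 and 3(a).

### Proof of Theorem 5

By (3), $c_N/c_N^*=\sqrt{2\pi}\,\sigma P(Z=N)$. So Lemma 10 gives $c_N\asymp c_N^*$.

**$3\Rightarrow1$.** The argument leading to (15) shows that the set $\{\theta\in[-\pi,\pi]:\psi(\theta)\le T\}$ shrinks to $0$. By Lemma 9(a), it eventually lies in $[-C_T/\sigma,C_T/\sigma]$. Fourier inversion, the central limit theorem for $Z$, and (13) give
$$2\pi\sigma P(Z=N)=\int_{-C_T}^{C_T}e^{-v^2/2}dv+O(e^{-T/4})+o(1).$$
Now let $T\to\infty$.

**$1\Rightarrow2$.** The minimum $h_N=\min_{0<x<1}F(x)x^{-N}$ is attained at $x_N=e^{-1/r_N}$. Hence $x_{N-1}\le h_{N-1}/h_N\le x_N$. By (7), $r_{N-1}\sim r_N$ and $\sigma_{N-1}\sim\sigma_N$. So statement 1 implies $c_{N-1}/c_N\to1$.

As in [5], statement 2 now follows from the factorial moments
$$\mathbb E_{\mu_N}\prod_k(n_k)_{j_k}=\frac{c_{N-\sum kj_k}}{c_N}\prod_ka_k^{j_k}.$$

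**$2\Rightarrow3$.** By (16), each $n_k$ has bounded second moment under $\mu_N$. So statement 2 gives $a_kc_{N-k}/c_N=\mathbb E_{\mu_N}n_k\to a_k$. The integers $k$ with $c_{N-k}/c_N\to1$ form a group, which contains the support of $a$. It therefore contains $1$.

Since $F(1)=\infty$, it follows that, as $|z|\uparrow1$,
$$|(1-z)F(z)|\le1+\sum_{N\ge1}|c_N-c_{N-1}||z|^N=o(F(|z|)).$$
Thus $e^{-\psi(\theta)}=|F(x_Ne^{i\theta})|/F(x_N)\to0$ for $0<\theta\le\pi$. This is statement 3. ∎

## 6. Sharpness of the $\log\log$ threshold

We prove Theorem 3(b). We first put the weights on integers with few significant binary digits, which makes $c_N$ very irregular. We then exploit this irregularity with a negligible perturbation.

**The base weights.** Choose integers $2\le J_1<J_2<\cdots$ with $\ell(4^{J_i})\le i^{-2}\log J_i$, and put $J_0=d_0=0$. For $2J_{i-1}<j\le2J_i$, set $d_j=\min(\lfloor j/2\rfloor,i)$. Then $d_j$ is nondecreasing and tends to infinity.

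In the $j$th block $2^j\le k<2^{j+1}$, define
$$ka_k^0=2^{j-d_j}\ell(2^j)\,\mathbf 1\{2^{j-d_j}\text{ divides }k\}.$$
Over this block, $\sum a_k^0\le\ell(2^j)$. The mass $\sum ka_k^0=2^j\ell(2^j)$ is spread evenly with spacing $o(2^j)$. Hence $\sum_{k\le x}ka_k^0\sim x\ell(x)$.

**Lemma 12.** Let $a_k=a_k^0+e_k$, where $e_k>0$ and $\sum ke_k<\infty$. For every $B$ there are integers $N>B$ and $0\le M<N/2$ with $c_M>Bc_N$.

*Proof.* Let $J=J_i$ with $i\to\infty$. Put $Q=2^J$, $d=d_{2J}$ and $\ell_*=\ell(4^J)$. Then $d\le J$ and $\ell_*(d+1)=o(\log J)$.

Fix $1\le h\le J$, and consider the sum $\sum_ka_k^0|e^{2\pi ik/2^h}-1|$.

* The blocks $j<h$ contribute at most $\ell_*\sum_{j<h}2\pi2^{j+1-h}\le4\pi\ell_*$.
* The blocks $h\le j<h+d$ contribute at most $2d\ell_*$.
* The blocks $j\ge h+d$ contribute nothing, since there $j-d_j\ge h$. This uses $d_j\le d$ for $j\le2J$, and $d_j\le j/2$ for $j>2J$.

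So, uniformly in $1\le h\le J$,
$$\sum_ka_k|e^{2\pi ik/2^h}-1|\le\alpha,\qquad\text{where }\alpha=\ell_*(4\pi+2d)+2\sum_ke_k=o(\log J).$$

Every multiple of $2\pi/Q$ in $[0,2\pi)$ has a unique representation $\theta=2\pi\sum_{h\in S}2^{-h}$ with $S\subset\{1,\dots,J\}$. We have $1-\cos y\le|e^{iy}-1|$, and the right side is subadditive in $y$. Therefore the characteristic function of $Z$ at $\theta$ has modulus at least $e^{-\alpha|S|}$ under every $P_t$, $t>0$. Parseval's identity on $\mathbb Z/Q\mathbb Z$ gives, for large $J$,
$$Q\max_jP_t(Z\equiv j\bmod Q)\ge Q\sum_{j\bmod Q}P_t(Z\equiv j\bmod Q)^2\ge(1+e^{-2\alpha})^J\ge2e^{\sqrt J}.\tag{17}$$

Regular variation of $A$ gives
$$\frac d{dy}\log F(e^{-1/y})=y^{-2}\sum_kka_ke^{-k/y}=O(\ell(y)/y).\tag{18}$$
Take $x=Q/J^2$. By Markov's inequality and (18),
$$P_{1/x}(Z\ge Q)\le e^{-Q/(2x)}\frac{F(e^{-1/(2x)})}{F(e^{-1/x})}=e^{-J^2/2+O(\ell_*)}\le1/Q.$$
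With (17), this gives some $M<Q$ for which $P_{1/x}(Z=M)\ge e^{\sqrt J}/Q$. By (3),
$$c_M\ge e^{\sqrt J}F(e^{-1/x})/Q.$$

On the other hand, some $N\in[2Q,3Q)$ has $P_{1/Q}(Z=N)\le1/Q$. For this $N$,
$$c_N\le e^3F(e^{-1/Q})/Q.$$
By (18), $\log F(e^{-1/Q})-\log F(e^{-1/x})=O(\ell_*\log J)=o(\sqrt J)$. Hence $c_M/c_N\to\infty$. ∎

**The perturbation.** Start with $a_k=a_k^0+2^{-k}$ and $N_0=1$. At stage $s\ge1$, apply Lemma 12 to the current weights. It gives $N_s>4N_{s-1}$ and $M_s<N_s/2$ with $c_{M_s}>s\,c_{N_s}$. Increase $a_{k_s}$ by $1$, where $k_s=N_s-M_s$.

Since $k_s>N_s/2$, a partition of $N_s$ contains at most one part $k_s$. The change therefore adds exactly $c_{M_s}$ to $c_{N_s}$, and all the added weight lies on partitions containing that part. Afterwards,
$$\mu_{N_s}(n_{k_s}=1)\ge\frac s{s+1}.\tag{19}$$
Later stages change only weights with index greater than $N_s$, so (19) holds for the final weights.

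We have $k_s>2k_{s-1}$, so all stages together add at most $2x=o(x\ell(x))$ to $A(x)$. Thus the final weights are strictly positive, with $\rho=1$ and $L\sim\ell$.

**There is no limit shape.** Suppose these weights had a limit shape, with measure $m$ and scaling $\tilde r_N$. Let $r$ be as in (1). By (7) and Chebyshev's inequality, $Z/N\to1$ and $m_{\eta,r}\to\gamma_0$ in $P_{1/r}$-probability. By (3), also $m_{\eta,\tilde r_Z}\to m$. Convergence of types shows that $m$ is a dilate of $\gamma_0$.

Proposition 7 now gives $\tilde r_N=o(N)$. But then (19) says that, along $N_s$ and with probability tending to one, at least half the mass of $m_{\eta,\tilde r_N}$ escapes to infinity. This contradiction proves Theorem 3(b). ∎

## References

1. A. A. Balkema, C. Klüppelberg, S. I. Resnick, *Limit laws for exponential families*, Bernoulli 5 (1999), 951–968.
2. J. P. Bell, E. A. Bender, P. J. Cameron, L. B. Richmond, *Asymptotics for the probability of connectedness and the distribution of number of components*, Electron. J. Combin. 7 (2000), R33.
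3. N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
4. A. Cipriani, D. Zeindler, *The limit shape of random permutations with polynomially growing cycle weights*, arXiv:1312.3517.
5. N. Ercolani, D. Ueltschi, *Cycle structure of random permutations with cycle weights*, Random Structures Algorithms 44 (2014), 109–133.
6. M. M. Erlihson, B. L. Granovsky, *Limit shapes of Gibbs distributions on the set of integer partitions: the expansive case*, Ann. Inst. H. Poincaré Probab. Statist. 44 (2008); arXiv:math/0507343.
7. I. Fatkullin, J. Xue, *Limit shapes for Gibbs partitions of sets*, arXiv:2008.01851.
8. G. Halász, *Estimates for the concentration function of combinatorial number theory and probability*, Period. Math. Hungar. 8 (1977), 197–211.
9. K. Panagiotou, L. Ramzews, *Cluster statistics in expansive combinatorial structures*, arXiv:2208.00925.
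10. N. Robles, D. Zeindler, *Random permutations with logarithmic cycle weights*, arXiv:1806.04700.
11. A. M. Vershik, *Statistical mechanics of combinatorial partitions, and their limit shapes*, Funct. Anal. Appl. 30 (1996), 90–105.
12. Yu. Yakubovich, *Ergodicity of multiplicative statistics*, J. Combin. Theory Ser. A 119 (2012); arXiv:0901.4655.
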